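\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathfrak{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Primitive weakly distance-regular circulants]{A short proof of the classification of primitive weakly distance-regular circulant digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Munemasa, Wang and Yang, one on non-symmetric commutative association schemes and one listing the primitive weakly distance-regular circulant digraphs. The first is obtained without its pseudocyclic hypothesis, and the second is proved without using the first.
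\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite set, and let $R_0,R_1,\ldots,R_d$ partition $X\times X$. Put $R_i(x)=\{y\mid (x,y)\in R_i\}$. The pair $\XX=(X,\{R_i\}_{i=0}^d)$ is an \emph{association scheme} (see \cite{BI}) when the following hold:
\begin{itemize}
\item[(i)] $R_0$ is the diagonal of $X\times X$;
\item[(ii)] the transpose of each $R_i$ is again a part, written $R_{i^*}$;
\item[(iii)] for $(x,y)\in R_l$, the number $p_{i,j}^l=|R_i(x)\cap R_{j^*}(y)|$ depends only on $i,j,l$.
\end{itemize}
The \emph{relation} $R_i$ has \emph{valency} $k_i=|R_i(x)|$, and is \emph{non-symmetric} if $i^*\ne i$. The scheme is \emph{commutative} if $p_{i,j}^l=p_{j,i}^l$ always holds. We put $R_iR_j=\{R_l\mid p_{i,j}^l>0\}$. A relation $R_i$ \emph{generates} $\XX$ if the digraph $(X,R_i)$ is strongly connected; this agrees with the usual definition by closed subsets. If each of $R_1,\ldots,R_d$ generates $\XX$, then $\XX$ is \emph{primitive}.

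The first of our two theorems characterizes the cyclotomic scheme $\Cyc(13,4)$, whose definition is recalled in Section~2.

\begin{thm}\label{main1}
Suppose that a non-symmetric relation $R_1$ generates the commutative association scheme $\XX=(X,\{R_i\}_{i=0}^d)$, and that
\begin{align}
R_1^2&\subseteq\{R_1,R_{1^*},R_2\},\label{h1}\\
R_1R_{1^*}&\subseteq\{R_0,R_1,R_{1^*},R_2,R_{2^*}\},\label{h2}\\
2&\notin\{1^*,2^*\}.\label{h3}
\end{align}
If $k_1=k_2>1$, then $\XX$ is isomorphic to $\Cyc(13,4)$. In particular, $d=4$.
\end{thm}

Under these hypotheses, Munemasa, Wang and Yang \cite[Theorem 1.1]{MWY} showed that $d=4$, and identified $\XX$ under the further assumption that it is pseudocyclic. Their proof is a case analysis on $|R_1^2|$, followed by an appeal to the work of Ma and Wang \cite{MW} on four-class schemes and to the classification of schemes on $13$ points (see \cite{HS}). The same method is used in their later paper with Zhu \cite{MWYZ}, which also allows $k_1>k_2$, a case not treated here. Both papers leave open whether $|R_1^2|=3$ can occur when $k_1=k_2$. By Theorem~\ref{main1}, it cannot. Our proof replaces the case analysis by a comparison of two coefficients in one matrix identity, and it quotes no classification.

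Weakly distance-regular digraphs were introduced by Wang and Suzuki \cite{WS}. Throughout, a digraph $\Gamma$ is finite, simple, strongly connected and not undirected, and $\partial$ is its distance function. Partition the ordered pairs $(x,y)$ of vertices according to their \emph{two-way distance} $(\partial(x,y),\partial(y,x))$. If this gives an association scheme, called the \emph{attached scheme}, then $\Gamma$ is \emph{weakly distance-regular}. It is \emph{primitive} if that scheme is primitive.

For $S\subseteq\ZZ_n\setminus\{0\}$, the digraph $\Cay(\ZZ_n,S)$ has vertex set $\ZZ_n$ and arcs $(x,x+s)$ with $s\in S$. The digraphs isomorphic to one of these are the \emph{circulant digraphs}. Distance-regular circulant graphs were determined by Miklavi\v{c} and Poto\v{c}nik \cite{MP}. Our second theorem is the directed classification of \cite[Theorem 1.3]{MWY}, which reappears as \cite[Corollary 1.3]{MWYZ}.

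\begin{thm}\label{main2}
Up to isomorphism, the primitive weakly distance-regular circulant digraphs are exactly the following:
\begin{itemize}
\item[(i)] the Paley digraphs of prime order $p\equiv3\pmod4$;
\item[(ii)] the circuits $\Cay(\ZZ_p,\{1\})$ of odd prime length $p$;
\item[(iii)] $\Cay(\ZZ_{13},\{1,3,9\})$.
\end{itemize}
\end{thm}

The circuit of length $2$ is absent because it is undirected. The earlier proofs of Theorem~\ref{main2} go through the theorem on schemes, whereas ours is independent of Section~3. It rests on one observation about sums of three elements of a multiplicative subgroup (Lemma~\ref{three}), which gives both the girth and the order of the digraph. The only result we quote is the classical reduction to prime order (Lemma~\ref{schur}), which is also the starting point in \cite{MWY}. Arguments adapted from \cite{MWY} are indicated where they occur.

\section{Preliminaries}

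Let $H$ be a subgroup of index $d$ in the multiplicative group of a finite field $\mathrm{GF}(q)$. The \emph{cyclotomic scheme} $\Cyc(q,d)$ is the commutative scheme on $\mathrm{GF}(q)$ whose non-diagonal relations are the sets $\{(x,y)\mid y-x\in C\}$, where $C$ runs over the cosets of $H$. For a prime $p\equiv3\pmod4$, the \emph{Paley digraph} of order $p$ is $\Cay(\ZZ_p,H)$, where $H$ is the group of nonzero squares.

Let $\XX$ be a commutative scheme, and let $A_i$ be the $(0,1)$-matrix of $R_i$, so that $A_iA_j=\sum_lp_{i,j}^lA_l$. Put $k=k_1$, and give the real span of the $A_i$ the inner product
\[
\ip{M}{N}=\frac{\operatorname{tr}(MN^T)}{k|X|}.
\]
The $A_i$ are orthogonal, with $\ip{A_i}{A_i}=k_i/k$. Hence, when $k_i=k$, the coefficient of $A_i$ in $M$ is $\ip{M}{A_i}$. Moreover,
\begin{equation}\label{adj}
\ip{LM}{N}=\ip{L}{NM^T},\qquad \ip{M}{N}=\ip{M^T}{N^T}.
\end{equation}

The following identities are those of \cite[Lemma 3.1]{MWY}, in a factored form.

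\begin{lemma}\label{count}
Suppose that $R_1$ is non-symmetric, that \eqref{h1}--\eqref{h3} hold, and that $k_1=k_2=k$. Put $A=A_1$ and $B=A_2$. Then there are integers $\alpha,\beta,\gamma,\delta\ge0$ with
\begin{equation}\label{prod}
\begin{aligned}
A^2&=\alpha A+\beta A^T+\gamma B,\\
AA^T&=kI+\alpha(A+A^T)+\delta(B+B^T),
\end{aligned}
\end{equation}
and they satisfy:
\begin{itemize}
\item[(i)] $k=\alpha+\beta+\gamma=2\alpha+2\delta+1$;
\item[(ii)] $\beta\gamma=\delta(k-\delta)$;
\item[(iii)] $(\beta-\delta)(\gamma-\delta)=\alpha\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $AA^T$ is symmetric and $\ip{AA^T}{A}=\ip{A}{A^2}$, so \eqref{h1} and \eqref{h2} give \eqref{prod}. Row sums give (i). The equality $\ip{A^2}{A^2}=\ip{AA^T}{AA^T}$ says that $\beta^2+\gamma^2=k+\alpha^2+2\delta^2$. Subtracting this from $(\beta+\gamma)^2=(k-\alpha)^2$ gives
\[
2\beta\gamma=k(k-2\alpha-1)-2\delta^2=2\delta(k-\delta),
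\]
which is (ii). Finally, (iii) follows from (ii) and $\beta+\gamma=k-\alpha$.
\end{proof}

\section{The proof of Theorem~\ref{main1}}

We begin with a lemma on tournaments. Part (ii) isolates an argument from \cite[Section 3.2, Case 2]{MWY}. The point here is that it can be applied to $R_2$ as well as to $R_1$.

\begin{lemma}\label{tour}
Let $R_i$ and $R_j$ be non-symmetric relations of a commutative scheme, possibly equal, such that $k_i=k>1$ and
\[
A_iA_i^T=kI+\tfrac{k-1}{2}(A_j+A_j^T).
\]
\begin{itemize}
\item[(i)] For each $x$, the relation $R_j$ induces a regular tournament on $R_i(x)$.
\item[(ii)] If $p_{i,i}^{j^*}=0$, then $p_{i,i}^j\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $A_i^TA_i=A_iA_i^T$, any two distinct points of $R_i(x)$ are related by $R_j$ or $R_{j^*}$. In the resulting tournament every vertex has the same out-degree $p_{i,j^*}^i$, which must be $(k-1)/2$.

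(ii) Fix $(x,z)\in R_j$. The set $W=R_i(x)\cap R_i(z)$ has $(k-1)/2$ elements. Suppose that $(x,y),(y,z)\in R_i$. For $y'\in W$, the relation containing $(y,y')$ belongs to $R_i^2$, so it is neither $R_0$ nor $R_{j^*}$. Hence $(y,y')\in R_j$, and by counting, $W$ is the whole out-neighbourhood of $y$ in the tournament. Distinct vertices of a tournament have distinct out-neighbourhoods, so there is at most one such $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
We use the notation of Lemma~\ref{count}.

\setcounter{step}{0}
\begin{step}
$\gamma>0$ and $\delta>0$.
\end{step}

Suppose that $\delta=0$. By Lemma~\ref{tour}(i), $R_1$ induces a regular tournament on the $k>1$ points of $R_1(x)$. Such a tournament is not transitive, so it contains a directed triangle, and $\beta>0$. Lemma~\ref{count}(ii) now gives $\gamma=0$. Then all powers of $A$ lie in the span of $I,A,A^T$, although $R_1$ generates $\XX$. Thus $\delta>0$, and $\gamma>0$ by Lemma~\ref{count}(ii).

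\begin{step}
$\alpha=0$.
\end{step}

Substituting \eqref{prod} into $A(AA^T)=A^2A^T$ and cancelling $\alpha AA^T$, we get
\begin{equation}\label{assoc}
kA+\alpha A^2+\delta(AB+AB^T)=\beta(A^T)^2+\gamma A^TB.
\end{equation}
By \eqref{adj} and commutativity, we may define integers $s,t,w\ge0$ by
\begin{align*}
s&=\ip{BB^T}{A}=\ip{AB}{B}=\ip{AB^T}{B^T}=\ip{A^TB}{B},\\
t&=\ip{B^2}{A^T}=\ip{AB}{B^T},\\
w&=\ip{B^2}{A}=\ip{AB^T}{B}=\ip{A^TB}{B^T}.
\end{align*}
Comparing the coefficients of $B$ and of $B^T$ in \eqref{assoc} gives
\[
\alpha\gamma+\delta(s+w)=\gamma s,\qquad
\delta(s+t)=\beta\gamma+\gamma w=\delta(k-\delta)+\gamma w.
\]
Since $\ip{AB}{A}=\delta$, the row sums of $AB$ show that $s+t\le k-\delta$. Therefore
\[
w=0,\qquad s+t=k-\delta,\qquad (\gamma-\delta)s=\alpha\gamma.
\]

Suppose that $\alpha>0$. Then $\gamma>\delta$, and so $\beta>\delta$ by Lemma~\ref{count}(iii). The positive integers $\beta-\delta$ and $\gamma-\delta$ have sum $\alpha+1$, whence $\gamma-\delta\le\alpha$ and
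\[
s=\alpha+\frac{\alpha\delta}{\gamma-\delta}\ge\alpha+\delta=\frac{k-1}{2}.
\]
On the other hand, $BB^T-kI-s(A+A^T)$ is a nonnegative matrix with row sums $k(k-1-2s)$. Hence $s=(k-1)/2$, and this matrix is zero. As $p_{2,2}^1=w=0$, Lemma~\ref{tour}(ii) with $(i,j)=(2,1^*)$ gives $t\le1$. But $t=k-\delta-s=\alpha+1\ge2$, a contradiction.

\begin{step}
$k=3$, $\beta=2$ and $\gamma=\delta=1$.
\end{step}

Now $\delta=(k-1)/2$, so Lemma~\ref{tour}(ii) with $(i,j)=(1,2)$ gives $\gamma=1$. Then $\beta=k-1$, and Lemma~\ref{count}(ii) reads $k-1=(k-1)(k+1)/4$. Thus $k=3$.

\begin{step}
$\XX$ is isomorphic to $\Cyc(13,4)$.
\end{step}

Write $x\to y$ for $(x,y)\in R_1$. The equalities $\alpha=0$ and $\beta=2$ say the following.
\begin{itemize}
\item[(a)] If $x\to y\to z$, then $x\not\to z$.
\item[(b)] For each point $v$, the pairs $(y,z)$ with $z\to v\to y$ and $y\not\to z$ form a perfect matching between $R_1(v)$ and $R_{1^*}(v)$.
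\end{itemize}
Fix $o\in X$. For $(m,n)=(1,2)$, $(2,1)$, $(2^*,1)$, $(1^*,2)$ and $(2^*,1^*)$, the number $\ip{A_mA}{A_n}$ is $\gamma$ or $\delta$. It thus equals $1$, and the arcs from $R_m(o)$ to $R_n(o)$ form a perfect matching.

Read subscripts modulo $3$. By Lemma~\ref{tour}(i), we can write $R_1(o)=\{a_0,a_1,a_2\}$ with $(a_i,a_{i+1})\in R_2$. Define $b_i\in R_2(o)$, $b_i'\in R_{2^*}(o)$ and $a_i'\in R_{1^*}(o)$ by
\[
a_i\to b_i,\qquad b_i'\to a_i,\qquad a_i\not\to a_i'.
\]
Then $a_i\to a_j'$ for $j\ne i$. The remaining three matchings are forced: \eqref{h1} gives $b_i\to a_{i+1}$, and (a) gives $a_i'\to b_i$ and $b_i'\to a_i'$.

The point $a_i$ has out-neighbours $b_i,a_{i+1}',a_{i-1}'$ and in-neighbours $o,b_{i-1},b_i'$. Since $b_i\not\to o$ and $a_{i+1}'\not\to b_{i-1}$, (b) gives $b_i\to b_{i-1}$, $b_i\to b_i'$ and $a_{i+1}'\to b_i'$. Since $o\not\to b_{i+1}'$, (b) with $v=a_{i+1}'$ gives $b_i'\to b_{i+1}'$. We have found that
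\begin{align*}
R_1(a_i)&=\{b_i,a_{i+1}',a_{i-1}'\},& R_1(b_i)&=\{a_{i+1},b_{i-1},b_i'\},\\
R_1(a_i')&=\{o,b_i,b_{i-1}'\},& R_1(b_i')&=\{a_i,a_i',b_{i+1}'\}.
\end{align*}
No arc leaves these $13$ points, so they make up $X$. The map
\[
(o,a_i,b_i,a_i',b_i')\mapsto(0,\;3^i,\;2\cdot3^i,\;-3^i,\;-2\cdot3^i)
\]
is an isomorphism from $(X,R_1)$ to $\Cay(\ZZ_{13},\{1,3,9\})$. Since $B=A^2-2A^T$, it carries $R_2$ to the relation given by the coset $\{2,6,5\}$. Hence it carries $\XX$ to $\Cyc(13,4)$.
\end{proof}

\section{The proof of Theorem~\ref{main2}}

Two auxiliary results are needed. The first goes back to Schur and Wielandt.

\begin{lemma}[{\cite[Theorem 2.10.5]{BCN}}]\label{schur}
Let $(\ZZ_n,\{R_i\}_{i=0}^d)$ be a primitive association scheme with $d\ge2$ whose relations are invariant under translations. Then $n$ is prime and the scheme is $\Cyc(n,d)$.
\end{lemma}

In the second, the equality $Y=tN$ below corresponds to the first assertion of \cite[Lemma 4.2]{MWY}. Summing its two sides replaces the inductions along a circuit used in that paper.

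\begin{lemma}\label{three}
Let $p$ be a prime, $K$ a subgroup of $\ZZ_p^\times$, $C$ a coset of $K$, and $z\in\ZZ_p\setminus\{0\}$. Suppose that $a+b\in C$ in every representation $z=a+b+t$ with $a,b,t\in K$. Then $a=b=t$ in every such representation.
\end{lemma}

\begin{proof}
Take a representation $z=a+b+t$, and put $c=a+b$ and
\[
N=\{n\in K\mid 1+n\in C\},\qquad Y=\{y\in K\mid c-y\in K\}.
\]
The map $n\mapsto c/(1+n)$ is a bijection from $N$ to $Y$, with inverse $y\mapsto(c-y)/y$. For $y\in Y$ we have $z=t+y+(c-y)$, so $t+y\in C$, that is, $y\in tN$. Hence $Y=tN$.

Let $\sigma$ be the sum of the elements of $N$. Since $y\mapsto c-y$ permutes $Y$, summing over $Y$ gives $|N|c=2\sigma t$, and so
\[
|N|z=(2\sigma+|N|)\,t.
\]
The left side is nonzero because $0<|N|<p$. Thus $t$ is determined by $z$, $K$ and $C$. Any of the three summands can play the role of $t$, so they are equal.
\end{proof}

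\begin{proof}[Proof of Theorem~\ref{main2}]
In $\Cay(\ZZ_p,S)$, let $\ell(x)=\partial(0,x)$ be the least number of terms from $S$ with sum $x$. Call $(\ell(x),\ell(-x))$ the \emph{type} of $x$.

Each listed digraph is $\Cay(\ZZ_p,H)$ for a subgroup $H$ of $\ZZ_p^\times$, so the type is constant on each coset of $H$. Distinct cosets have distinct types:
\begin{itemize}
\item In (i), the least positive nonsquare $m$ equals $1+(m-1)\in H+H$, so $H$ and $-H$ have types $(1,2)$ and $(2,1)$.
\item In (ii), $x$ has type $(x,p-x)$ for $0<x<p$.
\item In (iii), the cosets of $1,-1,2,-2$ have types $(1,2)$, $(2,1)$, $(2,3)$, $(3,2)$.
\end{itemize}
Hence the attached scheme is cyclotomic, and it is primitive because $p$ is prime.

Conversely, let $\Gamma=\Cay(\ZZ_p,S)$ be primitive and weakly distance-regular. Its attached scheme is translation invariant and has a non-symmetric relation. By Lemma~\ref{schur}, $p$ is prime, and there is a subgroup $H$ of $\ZZ_p^\times$ with $-1\notin H$ such that
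\begin{equation}\label{type}
\text{$x,y\ne0$ have the same type if and only if $xH=yH$.}
\end{equation}
In particular, $k=|H|$ is odd, and no element has type $(m,m)$ with $m>0$. Let $g\ge3$ be the girth of $\Gamma$. If $g$ elements of $S$ have sum $0$, then by the minimality of $g$ any $m$ of them, where $0<m<g$, have a sum of type $(m,g-m)$.

We bring $\Gamma$ to the required form in five steps. Steps 1 and 3 are additive versions of the steps with the same numbers in \cite[Section 4]{MWY}.

\setcounter{step}{0}
\begin{step}
We may assume that $S=H$.
\end{step}

Let $s_1+\cdots+s_g=0$ with $s_i\in S$. All the $s_i$ have type $(1,g-1)$, so they lie in $s_1H$. For $s\in S$, the $g$ elements $ss_i/s_1$ lie in $sH\subseteq S$ and have sum $0$. Thus $s$ also has type $(1,g-1)$. So $S=s_1H$, and we multiply the vertices by $s_1^{-1}$.

If $k=1$, then $\Gamma$ is the circuit in (ii). Assume from now on that $k>1$.

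\begin{step}
$g=3$.
\end{step}

The elements of $H$ have sum $0$, so $g\le k<p$. Suppose that $g\ge4$, and let $h_1+\cdots+h_g=0$ with $h_i\in H$. Then $z=h_1+h_2+h_3\neq0$. If $z=a+b+t$ with $a,b,t\in H$, then $a+b+t+h_4+\cdots+h_g=0$, so $a+b$ has type $(2,g-2)$. The elements of this type form a coset of $H$, and Lemma~\ref{three} gives $h_1=h_2=h_3$. Since the order of the terms is arbitrary, all the $h_i$ are equal. Thus $gh_1=0$, which contradicts $g<p$.

\begin{step}
Let $D$ be the set of elements of type $(2,3)$, and put $K=H\cup(-H)$ and $C=D\cup(-D)$. Then
\[
H+H\subseteq K\cup D,\qquad H-H\subseteq\{0\}\cup K\cup C.
\]
\end{step}

Fix $h_1,h_2,h_3\in H$ with sum $0$. Let $x=a+b$ with $a,b\in H$. Since $\ell(-a)=\ell(-b)=2$, we have $\ell(-x)\le4$. So either $x\in K\cup D$, or $x$ has type $(2,4)$. In the latter case put
\[
y=xh_1+ah_2,\qquad\text{so that}\qquad -y=xh_3+bh_2.
\]
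Then $\ell(\pm y)\le3$. But $y+bh_2=-xh_3$ and $-y+ah_2=-xh_1$ are both at distance $4$ from $0$. Hence $y$ has type $(3,3)$, which is impossible. This proves the first inclusion.

If $0\ne x\in H-H$, then $\ell(x)$ and $\ell(-x)$ are distinct and at most $3$. So $x$ or $-x$ lies in $H\cup(H+H)$, and the second inclusion follows.

\medskip

Put $L=\{0\}\cup K\cup C$. By Step 3, $K+K\subseteq L$. If $D$ is empty, then $L$ is closed under addition, so $p=2k+1$ and $\Gamma$ is the Paley digraph in (i). Assume that $D$ is not empty. Then $D$ is a coset of $H$, and $C$ is a coset of the group $K$, different from $K$. By Step 3, Lemma~\ref{count} applies to the relations $R_1$ and $R_2$ given by $H$ and $D$. Here $\beta>0$ because $g=3$, and $\gamma>0$ because $D\subseteq H+H$. So $\delta>0$ by Lemma~\ref{count}(ii), which means that $C\subseteq H-H$.

\begin{step}
$p=4k+1$.
\end{step}

Otherwise $L\ne\ZZ_p$, so some $x\in L$ has $z=x+1\notin L$. Since $K\cup(K+K)\subseteq L$, we have $x\in C$. Hence $z=h+(-h')+1$ with $h,h'\in H$. In any representation $z=a+b+t$ with $a,b,t\in K$, the sum $a+b$ lies in $L$. It does not lie in $\{0\}\cup K$, because $z\notin L$. So $a+b\in C$, and Lemma~\ref{three} gives $h=-h'$. This contradicts $-1\notin H$.

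\begin{step}
$\Gamma=\Cay(\ZZ_{13},\{1,3,9\})$.
\end{step}

Now $K$ has index $2$ in $\ZZ_p^\times$, and $C$ is its other coset. Fix $c\in C$. The permutation $y\mapsto c^2/y$ of $K$ multiplies $c-y$ by $-c/y\in C$. Hence $c-y\in K$ for exactly half of the $2k$ elements $y\in K$. In other words, the coefficient $\gamma+2\delta$ of $B$ in $(A+A^T)^2$ equals $k$.

By Lemma~\ref{count}(i), it follows that $\gamma=2\alpha+1$ and $\beta=2\delta-\alpha$. With $u=\delta-\alpha$, Lemma~\ref{count}(iii) becomes $u(\alpha+1-u)=\alpha(\alpha+u)$, that is,
\[
\alpha^2=u(1-u).
\]
Since $u$ is an integer, $\alpha=0$ and $\delta=u\in\{0,1\}$. As $\delta>0$, we conclude that $k=3$, $p=13$ and $H=\{1,3,9\}$.
\end{proof}

\begin{remark}
The last two steps have classical counterparts. Step 4 can also be deduced from Vosper's theorem, in the manner of Chowla, Mann and Straus \cite{CMS}. Step 5 is a special case of the evaluation of the cyclotomic numbers of order $4$ (see \cite{St}). Neither result is used above.
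\end{remark}

\end{document}
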